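# SureShrink confidence balls: exact coverage at every mean, and optimal radius on the whole Besov scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genovese and Wasserman proved that a confidence ball centred at a restricted SureShrink estimator has asymptotically exact coverage over sufficiently smooth Besov bodies. They conjectured that the restriction on the threshold could be weakened. We remove that restriction and, after studentizing, every assumption on the signal. The worst-case coverage error has exact order $n^{-1/6}$. On smooth signals the radius is optimal among all balls honest over $\mathbb R^n$, including the constant. Finally, an extension of the ball attains the optimal adaptive radius when coverage is required only over a Besov body, including the inhomogeneous range $p<2$.

## 1. Setting and previous results

Observe $X=\theta+Z$, where $Z\sim N(0,I_n)$. Regression with known noise level $\sigma$ takes this form after an orthogonal wavelet transform and division by $\sigma$. A squared radius $\rho$ for $\theta$ corresponds to a squared radius $\sigma^2\rho/n$ for the regression function in the empirical norm. A sequence of balls is *honest* over a set if the liminf of its minimal coverage there is at least $1-\alpha$. We write $z_\alpha=\Phi^{-1}(1-\alpha)$.

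Let $n\ge2$ and $\Lambda=\sqrt{2\log n}$. Put
$$\psi_t(x)=\operatorname{sgn}(x)\min(|x|,t),\qquad s_t(x)=1+\psi_t(x)^2-2\cdot\mathbf 1\{|x|\le t\}.$$
Soft thresholding is $x-\psi_t(x)$, and $s_t$ is Stein's unbiased estimate (SURE) of its risk.

Partition the coordinates into $K$ blocks of sizes $m_j$. Give block $j$ a nonempty deterministic closed interval $T_j\subset[0,\Lambda]$. For $t\in T=\prod_jT_j$, let $\hat\theta(t)$ apply threshold $t_j$ in block $j$. Using in each summand the threshold of its block, define
$$A(t)=\sum_i\psi_t(X_i)^2,\qquad N(t)=\sum_i\mathbf 1\{|X_i|\le t\},\qquad F(t)=\sum_iZ_i\psi_t(X_i).$$
The loss, its estimate and the risk are
$$L(t)=\|Z\|^2+A(t)-2F(t),\qquad S(t)=n+A(t)-2N(t),\qquad R(t)=EL(t)=ES(t).$$
Let $\hat t$ minimize the lower semicontinuous function $S$ on $T$. Let $t^*$ minimize $R$ on $T$, and put $R^*=R(t^*)$.

The *standard* partitions are the global one (one block) and the levelwise one (blocks of size $2^j$). Either may have an extra block, consisting of a fixed number of coarse coefficients, with $T_j=\{0\}$. *SureShrink* [7] uses a standard partition with $T_j=[0,\sqrt{2\log m_j}]$.

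For $1\le p,q\le\infty$, write
$$B^\beta_{p,q}(M)=\Big\{\mu:\big\|\big(2^{j(\beta+1/2-1/p)}\|\mu_{j\cdot}\|_p\big)_{j}\big\|_q\le M\Big\},\qquad \bar p=\min(p,2),\qquad\gamma=\beta+\frac12-\frac1{\bar p}.$$
Besov conditions always refer to $\mu=\theta/\sqrt n$.

**Previous results on exact coverage.**

- Genovese and Wasserman [8, Theorems 3.1 and 3.2] use the squared radius $S(\hat t)+z_\alpha\sqrt{2n}$ and $T_j=[\varrho\Lambda,\Lambda]$. They obtain uniformly exact asymptotic coverage when $\varrho>1/\sqrt2$ and $\gamma>1/2$. Their Remark 3.3 conjectures that $\varrho>0$ suffices, and asserts that the theorem fails for $\varrho=0$.
- Robins and van der Vaart [14] obtain a uniformly asymptotically normal pivot by randomized data splitting. This doubles the noise variance for both the centre and the radius.
- Bellec and Zhang [2] obtain asymptotically exact SURE balls for weakly differentiable estimators with $E[\text{loss}+\operatorname{tr}((\nabla\hat\theta)^2)]=o(n)$. This does not cover tuning by SURE: the tuned estimator can be discontinuous, and $S(\hat t)$ is biased [15].

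**Previous results on the radius.**

- Honesty over $\mathbb R^n$ forces a squared radius of order at least $\sqrt n$ (Li [12], Baraud [1]). For $\alpha=0.05$, the bounds of Cai and Low [6, (24) and (29)] place the best expected squared radius at $\theta=0$ between about $0.025\sqrt n$ and $28.5\sqrt n$.
- Adaptive balls over smoothness classes are due to Juditsky and Lambert-Lacroix [9], Cai and Low [6], and Robins and van der Vaart [14]; see also [4]. (I rely on [6, 14] for their accounts of [9].) For $p\ge2$, honesty over $B^\beta_{p,q}(M)$ permits adaptation to smoothness $\beta'$ exactly for $\beta'\in[\beta,2\beta]$ [6]. For $p<2$, the results of [6, 14] apply through the embedding in $B^\gamma_{2,\infty}$, and the radius they give for $\mu$ is no smaller than $n^{-2\gamma/(4\gamma+1)}$.

## 2. New results

Define
$$\hat\tau(t)^2=\max\{n,\ 2n+4A(t)-4N(t)\},\qquad \rho(t)=S(t)+z_\alpha\hat\tau(t),$$
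$$\mathcal D(t)=\{\vartheta:\|\vartheta-\hat\theta(t)\|^2\le\rho(t)\}.$$
Apart from the truncation, $\hat\tau(t)^2$ is the fixed-threshold "SURE for SURE" of [2]. A ball with negative squared radius is empty, and we assign it radius zero.

**Theorem 1 (coverage at every mean).** Put $\Gamma=\sum_jm_j^{1/3}+K\log^2n$.

(a) There is a universal constant $C$ such that, for every partition, all intervals $T_j$ and all $\alpha\in(0,1)$,
$$\sup_{\theta\in\mathbb R^n}\big|P_\theta\{\theta\in\mathcal D(\hat t)\}-(1-\alpha)\big|\le\frac{C\Gamma}{\sqrt n}.$$
For standard partitions this is $O(n^{-1/6})$. Moreover,
$$EL(\hat t)\le R^*+C\Gamma,\qquad E\rho(\hat t)_+\le R^*+C_\alpha\sqrt{n+R^*}.$$

(b) The rate is sharp. For global or levelwise SureShrink and $\theta=(1,\dots,1)$, the coverage is at most $1-\alpha-c_\alpha n^{-1/6}$ for large $n$, where $c_\alpha>0$.

(c) Coverage also tends to $1-\alpha$ uniformly over $\mathbb R^n$ for the hybrid rule of [7]. This rule replaces the levelwise SureShrink threshold by $\sqrt{2\log m_j}$ whenever $\sum_{i\in\text{block }j}(X_i^2-1)\le\sqrt{m_j}(\log_2m_j)^{3/2}$.

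**Corollary.** The original Genovese–Wasserman ball has asymptotically exact coverage, uniformly over any Besov body with $\gamma>0$, for every $\varrho\in[0,1]$.

This proves their conjecture. It also shows that the conclusion holds at $\varrho=0$, contrary to their remark.

**Theorem 2 (optimal radius, with the constant).** Let balls with centres $\tilde\theta$ and squared radii $\tilde\rho$ be honest over $\mathbb R^n$. For every sequence $\theta_n\in\mathbb R^n$, every $0\le h_n=o(n)$ and every $x\ge0$,
$$\limsup_n P_{\theta_n}\Big\{\tilde\rho\le\min(\|\tilde\theta-\theta_n\|^2,h_n)+x\sqrt{2n}\Big\}\le\Phi(x-z_\alpha).\tag{1}$$
For standard partitions, $\mathcal D(\hat t)$ attains this bound as a limit in each of two cases:

1. $R^*=o(n)$ and $h_n/(R^*+n^{1/3})\to\infty$;
2. $R^*=o(\sqrt n)$ and $h_n=0$.

In the second case,
$$E\rho(\hat t)_+=\big[\phi(z_\alpha)+(1-\alpha)z_\alpha+o(1)\big]\sqrt{2n},$$
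and no honest ball has a smaller constant.

For $\alpha=0.05$ this is about $2.36\sqrt n$. For levelwise SureShrink, the second case includes every Besov body with $\beta>1/2$ and $\gamma>0$. The first case says that, among honest balls whose centres have loss $o_P(n)$, ours has asymptotically the smallest positive excess of squared radius over loss.

The last theorem concerns the infinite sequence model $X_{ji}=\sqrt n\,\mu_{ji}+Z_{ji}$, with $j\ge0$ and $1\le i\le2^j$. Its balls are $\ell^2$ balls for the whole sequence $\mu$. Put $\varepsilon_n(b)=n^{-b/(2b+1)}$.

**Theorem 3 (the whole Besov scale).** Let $\mathcal B=B^\beta_{p,q}(M)$ and $\mathcal B'=B^{\beta'}_{p',q'}(M')$, with $\gamma,\gamma'>0$ and $\beta'\ge\beta$. For each integer $k\ge0$ there is an explicit nonrandomized ball $\mathcal C_{n,k}$, whose construction depends only on $(n,k,\alpha,\beta,p)$, such that (a) and (b) hold for large $n$. The constants do not depend on $n$ or $k$.

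(a) $\displaystyle\sup_{\mu\in\mathcal B}\big|P_\mu\{\mu\in\mathcal C_{n,k}\}-(1-\alpha)\big|\le C\big(2^{-k/2}+n^{-1/(12\gamma+6/\bar p)}\big)$.

(b) $\displaystyle\sup_{\mu\in\mathcal B\cap\mathcal B'}E_\mu\operatorname{rad}(\mathcal C_{n,k})^2\le C\big(\varepsilon_n(\beta')^2+2^{k/2}\varepsilon_n(\beta+\gamma)^2\big)$.

(c) If $\alpha<1/2$, every sequence of balls honest over $\mathcal B$ satisfies, for large $n$,
$$\sup_{\mu\in\mathcal B\cap\mathcal B'}E_\mu\operatorname{rad}^2\ge c\big(\varepsilon_n(\beta')^2+\varepsilon_n(\beta+\gamma)^2\big).$$

Given $0<\delta<\alpha$, use $\alpha-\delta/2$ in place of $\alpha$ and take $k$ large and fixed. The ball then has the optimal rate, with no logarithmic loss, and its asymptotic coverage lies in $[1-\alpha,1-\alpha+\delta]$. Letting $k\to\infty$ instead gives exact coverage, at the cost of an arbitrarily slowly growing factor in the radius.

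The range of adaptation is therefore exactly $[\beta,\beta+\gamma]$. For example, take $\beta=p=1$, the scale of functions of bounded variation. The radius in [8] has order $n^{-1/4}$. The results of [6, 14] give at best $n^{-1/3}$, which is the nonadaptive minimax rate. Theorem 3 adapts down to $n^{-3/8}$ and shows that this is optimal.

We do not treat unknown variance, or the modulation estimators of [8].

## 3. Preliminaries

The letters $C,c$ denote positive constants that may change from line to line. They are universal in Lemma 2 and in the proof of Theorem 1(a).

**Scalar risk.** Let $r(t,x)$ be the risk of soft thresholding at mean $x$. We have $\partial_xr=2xP(|x+Z_1|\le t)$, $r(t,\infty)=1+t^2$ and $r(t,0)=2\int_0^\infty y^2\phi(t+y)\,dy$. These give the standard bounds
$$0\le r(t,x)-r(t,0)\le\min(x^2,1+t^2)\le(1+t^2)|x|^{\bar p},\qquad r(t,0)\le e^{-t^2/2}\min(1,2t^{-3}).\tag{2}$$

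On $B^\beta_{p,q}(M)$, using Hölder's inequality when $p>2$,
$$\sum_i|\theta_{ji}|^{\bar p}\le Cn^{\bar p/2}2^{-j\gamma\bar p}\le C2^{j_0}2^{-(j-j_0)\gamma\bar p},\qquad\text{where }2^{j_0}\asymp n^{1/(2\beta+1)}.\tag{3}$$
Using the threshold $\sqrt{2(j-j_0)_+\log2}$ at level $j$ gives the familiar oracle bound for levelwise SureShrink, for any number of levels:
$$R^*\le C2^{j_0}\Big(1+\sum_{l\ge1}\big[l^{-3/2}+l\,2^{-l\gamma\bar p}\big]\Big)\le Cn^{1/(2\beta+1)}.\tag{4}$$

**The pivot at the oracle threshold.** For Lipschitz $f$, evaluated at $Z_1$, Gaussian integration by parts gives $EZ_1^2f^2=Ef^2+2EZ_1ff'$. Hence
$$E(Z_1f-f')^2=Ef^2+Ef'^2,\qquad EZ_1^2f^2\le2Ef^2+4Ef'^2.\tag{5}$$

Put $D=L-S=\|Z\|^2-n-2(F-N)$ and $W=D(t^*)$. The $i$th summand of $W$ is $Z_if_i(Z_i)-f_i'(Z_i)$, where $f_i(z)=z-2\psi_{t^*}(\theta_i+z)$ and $|f_i'|=1$ almost everywhere. This summand has mean zero, variance $1+Ef_i^2\ge1$, and third absolute moment at most $C\Lambda^3$. Consequently,
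$$V:=\operatorname{Var}W=2n+4E(A-N)(t^*)=n+E\|2(\hat\theta(t^*)-\theta)-Z\|^2.$$
In particular,
$$V\ge n,\qquad\big|\sqrt{V-n}-\sqrt n\big|\le2\sqrt{R^*}.\tag{6}$$

We also use a maximal inequality for monotone processes; compare [16, Section 2.11].

**Lemma 1.** Let $\xi_i$ be independent processes on $[0,b]$ with $\xi_i(0)=0$. Suppose every path is monotone, in a direction that may be random, and that the paths are all right-continuous or all left-continuous. Then
$$E\sup_u\Big|\sum_i(\xi_i(u)-E\xi_i(u))\Big|^2\le16\sum_iE\xi_i(b)^2.$$

*Proof.* It suffices to take the supremum over a finite set containing $b$. Symmetrize with independent signs $\epsilon_i$, at the cost of a factor 4, and condition on the paths. On the finite set we can write $\xi_i(u)=\xi_i(b)P'(U_i\le u)$ for auxiliary random variables $U_i$. By Jensen's inequality it suffices to bound
$$E_\epsilon\max_u\Big|\sum_i\epsilon_i\xi_i(b)\mathbf 1\{U_i\le u\}\Big|^2$$
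for fixed $U_i$. After ordering the $U_i$, Doob's inequality bounds this by $4\sum_i\xi_i(b)^2$. ∎

## 4. A margin inequality valid at every mean

The proof in [8] shows that $D(t)/\sqrt n$ is asymptotically constant in $t$. That fails without their restrictions. We show instead that the excess risk controls the fluctuations of $D(t)-D(t^*)$, whatever $\theta$ is. Quasi-convexity of the risk in the threshold is due to Mousavi, Maleki and Baraniuk [13]. We need a quantitative form that is uniform in $\theta$.

In this section, consider a single block of size $m$, with risk $R$, interval $T$ and risk minimizer $t^*\in T$. Put
$$G(u)=\sum_iP(|X_i|>u),\qquad g=-G',\qquad\Delta(t)=R(t)-R(t^*).$$

**Lemma 2.** Let $t\in T$, and let $I$ be the interval between $t^*$ and $t$. Then
$$\int_I\big[(u+u^3)G(u)+g(u)\big]\,du\le C\Big(\Lambda^2\Delta(t)+\sqrt{m\Delta(t)}\Big).$$

*Proof.* **Step 1: log-convexity.** Differentiating $R=ES$ gives $R'=2uG-2g$. Define the nondecreasing function
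$$w(y)=\sum_i\big(\mathbf 1\{y>\theta_i\}+\mathbf 1\{y>-\theta_i\}\big).$$
Then $G(u)=\int w(y)\phi(y+u)\,dy$, so
$$h(u):=e^{u^2/2}G(u)=\int e^{-uy}w(y)\phi(y)\,dy.$$
A Laplace transform is log-convex. Therefore $\kappa:=h'/h=R'/(2G)$ is nondecreasing.

By optimality of $t^*$, on $T$ we have $\kappa\le0$ to the left of $t^*$ and $\kappa\ge0$ to its right. Thus $|\kappa|$ is nondecreasing as we move away from $t^*$ within $T$, and $\int_I|R'|=\Delta(t)$.

**Step 2: curvature.** Let $Y$ have density $f(y)\propto w(y)\phi(y+u)$. Then $\kappa'+\kappa^2=h''/h=EY^2$. Put $a=1/(1+u)$. For $|y|\le a$, monotonicity of $w$ gives
$$f(y+2a)\ge e^{-2au-4a^2}f(y)\ge e^{-4}f(y).$$
Hence $P(|Y|>a)\ge c_0:=1/(1+e^4)$, and
$$\kappa'(u)+\kappa(u)^2\ge c_0(1+u)^{-2}.$$

For $u\in T$, let $\ell(u)=\min(1,|u-t^*|)$. On the interval of length $\ell(u)$ running from $u$ towards $t^*$, we have $\kappa'\ge c_0(2+u)^{-2}-\kappa(u)^2$. So either $\kappa(u)^2\ge\frac12c_0(2+u)^{-2}$, or integration gives $|\kappa(u)|\ge\frac12c_0\ell(u)(2+u)^{-2}$. In both cases,
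$$|R'(u)|\ge c\,\frac{\ell(u)G(u)}{(1+u)^2}.\tag{7}$$

**Step 3: a dichotomy.** Where $\kappa(u)>u/4$, we have $uG\le2R'$. This part of $I$ contributes at most $C\Lambda^2\Delta$ to $\int(u+u^3)G$.

Let $I_0$ be the rest of $I$. On $I_0$, convexity gives $\log h(u)\le\log h(0)+u\kappa(u)\le\log m+u^2/4$. Thus
$$G(u)\le me^{-u^2/4}\qquad(u\in I_0).\tag{8}$$
If $\Delta\ge m$, then $I_0$ contributes at most $Cm\le C\sqrt{m\Delta}$. If $\Delta=0$, then $t=t^*$ by (7).

Otherwise put $\delta=\sqrt{\Delta/m}\in(0,1)$. By (8), the points of $I_0$ within $\delta$ of $t^*$ contribute at most $Cm\delta$. At the other points of $I_0$, bound $G^{2/3}$ by (7) and $G^{1/3}$ by (8):
$$(u+u^3)G(u)\le Cm^{1/3}|R'(u)|^{2/3}\big(\ell(u)^{-2}e^{-u^2/8}\big)^{1/3}.$$
The integral of $\ell^{-2}e^{-u^2/8}$ over $|u-t^*|>\delta$ is at most $C/\delta$. By Hölder's inequality, the total contribution of $I_0$ is at most
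$$Cm\delta+Cm^{1/3}\Delta^{2/3}\delta^{-1/3}\le C\sqrt{m\Delta}.$$
Finally, $g=uG-R'/2$ gives $\int_Ig\le\int_IuG+\Delta/2$. ∎

## 5. Proof of Theorem 1 and the corollary

Let $\Delta_j$ be the excess risk in block $j$. Put $\Delta(t)=\sum_j\Delta_j(t_j)$ and $v_j(r)=\Lambda^2r+\sqrt{m_jr}$.

### Part (a)

**Step 1: local fluctuations.** Split the coordinates into deterministic sets $I_1,I_2$, each of size at least $\lfloor n/2\rfloor$. This split is used only in the proof.

For each of $A,N,F$, take the increment from $t_j^*$ to $u$, restrict it to the coordinates of block $j$ that lie in $I_k$, and subtract its mean. Let $H_{jk}(u)$ be the sum of the absolute values of these three centred increments.

Each summand of $A$, $N$ and $F$ is monotone in the threshold. For $a<b$, summing over a block,
$$\sum_iE\,\mathbf 1\{a<|X_i|\le b\}=\int_a^bg,$$
$$\sum_iE(\psi_b^2-\psi_a^2)^2\le\sum_iE(\psi_b^4-\psi_a^4)=4\int_a^bu^3G,$$
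$$\sum_iEZ_i^2(\psi_b-\psi_a)^2\le4\int_a^b(uG+g).$$
The last line uses (5) and $(\psi_b-\psi_a)^2\le\psi_b^2-\psi_a^2$.

The set $\{u\in T_j:\Delta_j(u)\le r\}$ is a closed interval containing $t_j^*$. Applying Lemmas 1 and 2 on each side of $t_j^*$ gives
$$E\sup_{\Delta_j(u)\le r}H_{jk}(u)^2\le Cv_j(r).\tag{9}$$

**Step 2: localization.** Divide $T_j$ into the set $\{\Delta_j\le r_0\}$ and the shells $\{2^lr_0<\Delta_j\le2^{l+1}r_0\}$, $l\ge0$. Since $\Delta_j\le m_j(1+\Lambda^2)$, there are $O(\log n)$ nonempty shells when $r_0\ge1$. Using $(a-b)_+\le a^2/(4b)$ on each shell,
$$E\sup_u\big[H_{jk}(u)-\Delta_j(u)/8\big]\le C\sqrt{v_j(r_0)}+C\sum_l\frac{v_j(2^{l+1}r_0)}{2^lr_0}.\tag{10}$$
With $r_0=m_j^{1/3}$, the right side is at most $C(m_j^{1/3}+\log^2n)$.

Define
$$\Xi_k=\sum_j\sup_u\big[H_{jk}(u)-\Delta_j(u)/8\big],\qquad\Xi=\Xi_1+\Xi_2,\qquad H(t)=\sum_{j,k}H_{jk}(t_j).$$
Each $\Xi_k$ is nonnegative, depends only on the coordinates in $I_k$, and satisfies $E\Xi_k\le C\Gamma$. Also $H\le\Xi+\Delta/4$ on $T$.

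Since $0\ge S(\hat t)-S(t^*)\ge\Delta(\hat t)-2H(\hat t)$, we obtain
$$\Delta(\hat t)\le4\Xi,\qquad H(\hat t)\le2\Xi,\qquad|D(\hat t)-W|\le2H(\hat t)\le4\Xi.\tag{11}$$
The bound on $D$ uses $EF(t)=EN(t)$ for fixed $t$.

**Step 3: studentization.** Write $(A-N)(t^*)-E(A-N)(t^*)=U_1+U_2$ according to the split. Put $U=|U_1|+|U_2|$. The summands are independent and bounded by $C\Lambda^2$, so $EU\le C\Lambda^2\sqrt n$.

Lemma 2 bounds the mean increments of $A$ and $N$ in block $j$ by $Cv_j(\Delta_j)$. Since $V\ge n$, the Cauchy–Schwarz inequality gives, for all $t\in T$,
$$|\hat\tau(t)^2-V|\le C\Big(U+H(t)+\Lambda^2\Delta(t)+\sqrt{n\Delta(t)}\Big).\tag{12}$$
Writing $\hat\tau=\hat\tau(\hat t)$ and using (11),
$$|\hat\tau-\sqrt V|\le C\Big(\frac{U+\Lambda^2\Xi}{\sqrt n}+\sqrt\Xi\Big).\tag{13}$$

**Step 4: normal approximation.** Let $|x|\le\Lambda$. Combine (11) and (13) with $\Lambda^3\le C\sqrt n$ and $2\Lambda\sqrt\Xi\le\Lambda^2+\Xi$. This gives
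$$\big|(D(\hat t)-x\hat\tau)-(W-x\sqrt V)\big|\le B_1+B_2,\qquad B_k=C\Big(\Xi_k+\Lambda^2+\frac{\Lambda|U_k|}{\sqrt n}\Big).$$
Here $B_k$ depends only on the coordinates in $I_k$, and $EB_k\le C\Gamma$. Therefore
$$\big|P(D(\hat t)\le x\hat\tau)-P(W\le x\sqrt V)\big|\le\sum_{k=1}^2P\big(|W-x\sqrt V|\le2B_k\big).$$

Condition on the coordinates in $I_k$. The remaining summands of $W$ are independent of $B_k$ and have total variance at least $\lfloor n/2\rfloor$. By the Berry–Esseen theorem, the $k$th probability is at most $C(EB_k+\Lambda^3)/\sqrt n$. The same theorem gives $|P(W\le x\sqrt V)-\Phi(x)|\le C\Lambda^3/\sqrt n$. Thus
$$\big|P(D(\hat t)/\hat\tau\le x)-\Phi(x)\big|\le C\Gamma/\sqrt n.$$
Monotonicity in $x$ and $\Phi(-\Lambda)\le1/n$ extend this to all real $x$. Taking $x=z_\alpha$ proves the coverage bound.

**Step 5: risk and radius.** We have $L(\hat t)\le L(t^*)+\Delta(\hat t)+2H(\hat t)\le L(t^*)+8\Xi$, which gives the risk bound. Also,
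$$ES(\hat t)_+\le ES(t^*)_+\le R^*+\sqrt V,\qquad\hat\tau^2\le2n+4S(\hat t)_+.$$
Together with (6), these give the radius bound. ∎

### Proof of the corollary

Take the threshold $\Lambda$ in every block except the coarse one. In (2), use the bound $1+\Lambda^2$ at levels with $2^j\le\sqrt n$, and the bound $x^2$ at the other levels. Uniformly on the Besov body,
$$R^*\le C(\sqrt n\log n+n^{1-\gamma})=o(n).$$
By (6) and (13), $\hat\tau/\sqrt{2n}\to1$ in probability, uniformly. The normal approximation in Step 4 completes the proof. ∎

### Part (c)

Let $\tilde t$ be the hybrid threshold vector. If block $j$ has $\sum_i\theta_i^2>n^{2/3}$, Chebyshev's inequality shows that its threshold is replaced with probability $O(n^{-1/3})$. Otherwise, by (2), the replacement threshold has risk at most $1+n^{2/3}$ in that block. So with probability tending to one, uniformly in $\theta$,
$$\Delta(\tilde t)\le4\Xi+K(1+n^{2/3})\le r_n:=n/\log^4n.$$

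On this event, (9) bounds $H(\tilde t)$ by a random variable with mean at most
$$C\sum_j\sqrt{v_j(r_n)}\le C\big(K\Lambda\sqrt{r_n}+(nr_n)^{1/4}\big)=o(\sqrt n).$$
Hence $D(\tilde t)=W+o_P(\sqrt n)$. By (12), $\hat\tau(\tilde t)^2=V+o_P(n)$. Both statements are uniform in $\theta$, and the claim follows from the Berry–Esseen bound for $W$. ∎

### Part (b)

The mechanism is cube-root asymptotics, as in Kim and Pollard [10]. Minimization lowers the jagged function $S$ by order $n^{1/3}$, but cannot lower the Lipschitz function $L$ by nearly as much.

Let every $\theta_i=1$. In the notation of Lemma 2, $h$ is strictly convex, $h'(0)<0$, and $h(u)\to\infty$. So $r(\cdot,1)$ decreases up to a unique minimizer $t_0\in(0,\infty)$ and increases afterwards. Thus every $t_j^*\le t_0$, the summands of $W$ have bounded third moments, and $V\asymp n$.

**The loss cannot fall much.** We have $G(u)\ge cm_j$ for $u\le t_0+1$. By (7), $\Delta_j(u)\ge cm_j|u-t_j^*|^2/\Lambda^2$ on $T_j$. The summands of $A$ and $F$ are Lipschitz in the threshold, with constants $2\Lambda$ and $|Z_i|$.

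Lemma 1 therefore gives (9) for the centred increments of the block loss, with $\Lambda^4r$ in place of $v_j(r)$. Apply the argument of (10) with $r_0=1$ and sum over the blocks:
$$E\sup_t[L(t^*)-L(t)]\le C\log^4n.\tag{14}$$

**SURE does fall.** Let $j$ be the largest block, of size $m\asymp n$, and put $\delta=m^{-1/3}$. For large $n$, $t_j^*=t_0$ and $t_0+\delta\in T_j$. With $S_j$ the contribution of that block to $S$, set
$$Y=m^{-1/3}[S_j(t_0)-S_j(t_0+\delta)].$$
Then $S(t^*)-S(\hat t)\ge m^{1/3}Y_+$.

Each summand of $S_j(t_0)-S_j(t_0+\delta)$ equals $2\cdot\mathbf 1\{t_0<|X_i|\le t_0+\delta\}$ plus a term bounded by $C\delta$. Also $\partial_tr(t_0,1)=0$. It follows that
$$EY=O(1),\qquad\operatorname{Var}Y\to4[\phi(t_0-1)+\phi(t_0+1)]>0,\qquad\operatorname{Cov}(Y,W/\sqrt V)=O(n^{-1/6}).$$
The third absolute moments of the centred summands of $(W/\sqrt V,Y)$ have sum $O(n^{-1/3})$.

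We use the following theorem of Bentkus [3]. For independent centred vectors $\xi_i\in\mathbb R^2$ whose sum has invertible covariance $\Sigma$, the error of the normal approximation on any convex set is at most $C\sum_iE\|\Sigma^{-1/2}\xi_i\|^3$. Consequently, the event
$$E_1=\Big\{z_\alpha\sqrt V-\tfrac12m^{1/3}\le W\le z_\alpha\sqrt V,\ Y\ge1\Big\}$$
has probability at least $c_\alpha n^{-1/6}-O(n^{-1/3})$. The disjoint event $E_2=\{W>z_\alpha\sqrt V+n^{0.3}\}$ has probability $\alpha-O(n^{-0.2})$.

**Conclusion.** By Markov's inequality, outside an event of probability $o(n^{-1/6})$, the supremum in (14), $\sqrt\Xi$ and $U/\sqrt n$ are all at most $n^{0.29}$. Write
$$D(\hat t)-W=[L(\hat t)-L(t^*)]+[S(t^*)-S(\hat t)].$$
Outside the exceptional event, (13) then gives, for large $n$,
$$D(\hat t)-z_\alpha\hat\tau\ge W-z_\alpha\sqrt V+m^{1/3}Y_+-n^{0.3}.$$
The right side is positive on $E_1\cup E_2$. So the noncoverage probability is at least $\alpha+c_\alpha n^{-1/6}-o(n^{-1/6})$. ∎

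## 6. Proof of Theorem 2

**Lower bound.** We sharpen the testing argument of [12, 1]. By translation, assume $\theta_n=0$. Let $\mathcal E$ be the event in (1), and fix $y>x$.

Draw $\vartheta\sim N(0,aI_n)$ with $a=y\sqrt{2/n}$, and let $X=\vartheta+Z$. Call the joint law $Q$. Under $Q$, $\|\vartheta\|^2/\sqrt{2n}\to y$ in probability. Given $X$, the law of $\vartheta$ is $N(bX,bI_n)$, where $b=a/(1+a)$. Since $b\|X\|=O_Q(1)$,
$$|\langle\tilde\theta,\vartheta\rangle|\le\|\tilde\theta\|\,O_Q(1).$$

If $\mathcal E$ occurs and the ball covers $\vartheta$, then
$$\|\tilde\theta\|\le\|\vartheta\|+(h_n+x\sqrt{2n})^{1/2}=o_Q(\sqrt n),$$
and so
$$\|\vartheta\|^2\le x\sqrt{2n}+2\langle\tilde\theta,\vartheta\rangle\le x\sqrt{2n}+o_Q(\sqrt n).$$
Since $y>x$, this has probability tending to zero. Honesty now gives $Q(\mathcal E)\le\alpha+o(1)$.

The likelihood ratio of the $Q$-law of $X$ against $P_0$ is increasing in $(\|X\|^2-n)/\sqrt{2n}$. This statistic converges to $N(0,1)$ under $P_0$ and to $N(y,1)$ under $Q$. The Neyman–Pearson lemma gives $\limsup P_0(\mathcal E)\le\Phi(y-z_\alpha)$. Letting $y\downarrow x$ proves (1).

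Taking $h_n=0$ and applying Fatou's lemma,
$$\liminf_n\frac{E\tilde\rho_+}{\sqrt{2n}}\ge\int_0^\infty\Phi(z_\alpha-x)\,dx=\phi(z_\alpha)+(1-\alpha)z_\alpha.$$

**Attainment.** If $R^*=o(n)$, then $V/(2n)\to1$ by (6). By (11) and (13),
$$E\big|\rho(\hat t)-L(\hat t)-(z_\alpha\sqrt V-W)\big|=o(\sqrt n).$$
Also $EL(\hat t)\le R^*+Cn^{1/3}$. Thus $P(L(\hat t)\le h_n)\to1$ in the first case, and $EL(\hat t)=o(\sqrt n)$ in the second. All the claims follow because $W/\sqrt V$ is asymptotically standard normal and bounded in $L^2$. ∎

## 7. Proof of Theorem 3

For $p<2$, the rate $\varepsilon_n(\beta+\gamma)$ has the exponent of the Lepski–Spokoiny detection rate [11]. The use of slowly increasing thresholds at fine levels comes from Cai and Low's estimator of a quadratic functional [5]. We apply that idea to the loss itself, through a difference of two SURE statistics.

### Construction

Choose an integer $J_*$ with $2^{J_*}\asymp n^{1/(2\gamma+1/\bar p)}$, and put $J=J_*+k$. Since $2(\beta+\gamma)+1=4\gamma+2/\bar p$,
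$$2^{J_*/2}\asymp n\,\varepsilon_n(\beta+\gamma)^2.$$

On the levels $j<J$, which contain $d=2^J-1$ coordinates, use levelwise SureShrink. Let $\rho(\hat t)$ be the squared radius from Theorem 1 in dimension $d$.

On each level $j\ge J$, soft threshold at $\lambda_j=2\sqrt j$. Put $u_j=2\sqrt{j-J_*}$, and estimate the loss $L_{\rm tail}$ on these levels by
$$\hat L_{\rm tail}=\sum_{j\ge J}\sum_i\big[s_{\lambda_j}(X_{ji})-s_{u_j}(X_{ji})+r(u_j,0)\big].$$
With $\hat\theta$ the combined estimator, define
$$\mathcal C_{n,k}=\big\{\mu:\|\sqrt n\mu-\hat\theta\|^2\le\rho(\hat t)+\hat L_{\rm tail}\big\}.$$

### Part (a)

Let $e_{ji}$ be the $(j,i)$ summand of $e=\hat L_{\rm tail}-L_{\rm tail}$. By unbiasedness of SURE and (2),
$$|Ee_{ji}|=r(u_j,\theta_{ji})-r(u_j,0)\le(1+u_j^2)|\theta_{ji}|^{\bar p}.$$

To bound the variance, note that for $u\le\lambda$,
$$|s_\lambda(x)-s_u(x)|\le(\min(x^2,\lambda^2)+2)\mathbf 1\{|x|>u\}.$$

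- If $|\theta_{ji}|\le1$, then $E(X_{ji}^2+2)^2\exp(X_{ji}^2/4)\le C$. The square of the coordinate loss is at most $8\theta_{ji}^4+8X_{ji}^4\mathbf 1\{|X_{ji}|>u_j\}$.
- If $|\theta_{ji}|>1$, the difference of the SURE terms is at most $\lambda_j^2+2$ in absolute value. The coordinate loss is at most $2Z_{ji}^2+2\lambda_j^2$.

In both cases,
$$\operatorname{Var}e_{ji}\le C\big(\exp(-u_j^2/4)+j^2|\theta_{ji}|^{\bar p}\big).$$

On $\mathcal B$, the first inequality in (3) reads $\sum_i|\theta_{ji}|^{\bar p}\le C2^{J_*/2}2^{-(j-J_*)\gamma\bar p}$. Summing over $j\ge J$,
$$\sum_{j,i}|Ee_{ji}|\le C2^{J_*/2},\qquad\sum_{j,i}\operatorname{Var}e_{ji}\le C\big(2^{J_*}+J_*^22^{J_*/2}\big).$$
The $e_{ji}$ are independent, so their series converges almost surely and in $L^2$, with
$$E|e|\le C2^{J_*/2}.\tag{15}$$
By (2) and (3), $EL_{\rm tail}<\infty$, so the ball is almost surely well defined.

The coverage event is $\{D(\hat t)\le z_\alpha\hat\tau+e\}$. Here $\hat\tau\ge\sqrt d$, and $e$ is independent of $(D(\hat t),\hat\tau)$. Given $e$, the event lies between the two events
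$$\{D(\hat t)/\hat\tau\le z_\alpha\pm|e|/\sqrt d\}.$$
By Theorem 1(a), which is uniform in the nominal level, and (15), the coverage error is at most
$$Cd^{-1/6}+E|e|/\sqrt d\le C\big(2^{-J_*/6}+2^{-k/2}\big).$$

### Part (b)

Choose $j_0$ with $2^{j_0}\asymp n^{1/(2\beta'+1)}$. The threshold zero is available in every block, so $R^*\le d$. On $\mathcal B'$, Theorem 1(a) and (4) give
$$E\rho(\hat t)_+\le C\big(2^{j_0}+2^{J/2}\big).$$

Since $2\beta'+1\ge2\gamma+2/\bar p>2\gamma+1/\bar p$, we have $J_*-j_0\ge cJ_*$ for large $n$. Applying (2) and (3) on $\mathcal B'$,
$$EL_{\rm tail}\le\sum_{j\ge J_*}\Big[2^j\exp(-2j)+Cj\,2^{j_0}2^{-(j-j_0)\gamma'\bar p'}\Big]\le C2^{j_0}.$$
Add these bounds to (15) and divide by $n$.

### Part (c)

We use the usual reductions to testing and to estimation, as in [6, 14]. All radii in this proof are on the scale of $\theta$.

**Testing.** Take the even $j\in\{J_*-1,J_*\}$, and put $m=2^j$. For a small constant $a>0$, define a prior supported on level $j$.

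- If $p\le2$, divide the level into $\sqrt m$ groups of size $\sqrt m$. Independently in each group, set one uniformly chosen coordinate to $a$ and the others to zero. The likelihood ratio against $P_0$ has second moment
$$\Big(1+\frac{\exp(a^2)-1}{\sqrt m}\Big)^{\sqrt m}\le\exp\big(\exp(a^2)-1\big).$$
- If $p>2$, give the coordinates independent symmetric values $\pm am^{-1/4}$. The second moment is $\cosh(a^2/\sqrt m)^m\le\exp(a^4/2)$.

In both cases $\|\theta\|^2=a^2\sqrt m$. The Besov norm of $\theta/\sqrt n$ is $am^{\gamma+1/(2\bar p)}/\sqrt n\le Ca$. Choose $a$ so small that the prior is supported in $\mathcal B$ and the mixture is within total variation distance $(1-2\alpha)/2$ of $P_0$.

Under the mixture, an honest ball meets the support of the prior with probability at least $1-\alpha-o(1)$. Under $P_0$, it therefore contains both zero and a support point with probability at least $(1-2\alpha)/2-o(1)$. Hence
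$$E_0\operatorname{rad}^2\ge c\sqrt m\asymp n\,\varepsilon_n(\beta+\gamma)^2.$$

**Estimation.** Now put $m=2^{j_0}$, and use the uniform prior on $\{-a,a\}^m$ at level $j_0$. For a small enough constant $a\le1/2$, this prior is supported in $\mathcal B\cap\mathcal B'$, because $\beta\le\beta'$.

Any two vertices in a ball of squared radius at most $a^2m/16$ differ in at most $m/16$ coordinates. By Hoeffding's inequality, such a ball contains at most a fraction $\exp(-m/3)$ of the vertices. Each likelihood ratio $dP_\theta/dP_0$ has second moment $\exp(a^2m)$. The Cauchy–Schwarz inequality, under the product of $P_0$ and the prior, gives
$$2^{-m}\sum_\theta P_\theta\big\{\theta\text{ is covered},\ \operatorname{rad}^2\le a^2m/16\big\}\le\exp\big((a^2-\tfrac13)m/2\big)\to0.$$
By honesty, some vertex has $P_\theta\{\operatorname{rad}^2>a^2m/16\}\ge1-\alpha-o(1)$. At that vertex,
$$E_\theta\operatorname{rad}^2\ge cm\asymp n\,\varepsilon_n(\beta')^2.$$
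Dividing the two lower bounds by $n$ completes the proof. ∎
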